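\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\Pol}{{\mathcal{P}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\Y}{{\mathcal{Y}}}
\newcommand{\Z}{{\mathcal{Z}}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\wa}{\mathrm{W}^*}
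\newcommand{\wot}{\textsc{wot}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\begin{document}

\title[Local maps on tensor algebras]{Local maps on the tensor algebra of a $\ca$-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L08, 47B47, 47B49, 47L65}
\thanks{{\it Key words and phrases:} local derivation, local multiplier, reflexivity, tensor algebra, $\ca$-correspondence, semicrossed product, Hardy algebra.}

\begin{abstract}
We prove that on the tensor algebra of an arbitrary $\ca$-correspondence, approximately local derivations are derivations and approximately local one-sided multipliers are multipliers. The maps are not assumed to be continuous. This solves two problems of Katsoulis, and it covers every semicrossed product $C_0(\Omega)\times_\sigma\bbZ^+$. The same holds for multivariable semicrossed products and for Hardy algebras of $\wa$-correspondences. For bounded maps from a tensor algebra into arbitrary Banach modules, the conclusion holds precisely when the correspondence has no loops.
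\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

Johnson \cite{Joh} recognized the left multipliers of a semisimple Banach algebra from their action on left ideals. His result belongs to a family of theorems in which a map that resembles a multiplier or a derivation at each point turns out to be one. Let $\A$ be a Banach algebra and $\Y$ a Banach $\A$-module of the appropriate kind.\footnote{Linear maps are not assumed to be bounded unless we say so, and algebras need not have approximate identities.} A linear map $S:\A\to\Y$ is a \textit{left multiplier} if $S(xy)=S(x)y$ for all $x,y\in\A$. It is an \textit{approximately local left multiplier} if, for each $x$, the element $S(x)$ is a norm limit of values at $x$ of left multipliers. This is the case, for instance, if $S(x)\in\overline{\Y x}$ for all $x$. Approximately local right multipliers and \textit{approximately local derivations} are defined in the same way, and one drops the word ``approximately'' when no limit is needed. If all bounded approximately local derivations of $\A$ are derivations, then the space $\Z^1(\A)$ of bounded derivations is reflexive in the sense of Larson \cite{Larson}. The same applies to the algebra $LM(\A)$ of bounded left multipliers.

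Local derivations go back to Kadison \cite{Kad} and to Larson and Sourour \cite{LarsonSour}. Johnson \cite{Joh2} settled the case of $\ca$-algebras; see also \cite{ABEV,Samei}. For non-selfadjoint algebras the main tool has been a large supply of idempotents, as in the work of Bre\v{s}ar \cite{Bresar} and in the theorem of Hadwin and Li on CSL algebras \cite{HadL}. Li and Pan \cite{LP} treated local multipliers on free semigroupoid algebras, and local derivations on the semisimple ones.

The closest earlier work is that of Katsoulis \cite{Kat}, who used finite dimensional representations to study bounded maps on the tensor algebra of a topological graph $\G$. He proved that approximately local left multipliers are left multipliers \cite[Theorem 3.4]{Kat}. He obtained the same conclusion for derivations when $\G$ is source finite and a dense set of vertices generate acyclic or transitive discrete graphs \cite[Theorem 4.5]{Kat}. His paper ends with two problems. Is every local left multiplier on the tensor algebra of a $\ca$-correspondence a left multiplier? Is every approximately local derivation on a semicrossed product a derivation? He also observed that innerness of derivations would help with the second question. Huang and Ma \cite{HM} have since studied innerness for discrete graphs, and their results show that it often fails.

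We answer both questions, and remove every hypothesis from the two theorems just quoted. Corollaries \ref{cormult} and \ref{corder} say the following.
\begin{quote}
\textit{Let $X$ be any $\ca$-correspondence over any $\ca$-algebra. Every approximately local left or right multiplier on $\T_X^+$ is a left or right multiplier, respectively, and every approximately local derivation on $\T_X^+$ is a derivation. No continuity is assumed.}
\end{quote}
These statements are special cases of Theorems \ref{mainmult} and \ref{mainder}. Those theorems also apply to the Hardy algebras of Muhly and Solel \cite{MS2}, and so to all free semigroupoid algebras. They apply as well to the semicrossed products $A\times_\sigma\bbF_d^+$, which were handled in \cite{Kat} for automorphisms with a residually finite dimensional crossed product.

A general tensor algebra may have no finite dimensional representations and no nontrivial idempotents, so a different mechanism is needed. We use block triangular representations on a truncated Fock space. As in the nest representations of Davidson and Katsoulis \cite{DK}, the diagonal is perturbed so as to have distinct eigenvalues. We then look for individual vectors at which local maps behave like multipliers. Where the perturbation is nonzero, such vectors come from Lusin's theorem. Where no perturbation is possible, they come from a commutator identity. Theorem \ref{separation} shows that these vectors separate points, and both main theorems follow from it in a few lines. In particular we never need derivations to leave an ideal invariant.

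Our last result concerns maps into arbitrary Banach modules. Katsoulis found counterexamples of small dimension for dynamical systems with a fixed point, and asked whether there are counterexamples in higher dimensions or for free systems \cite[Section 5]{Kat}. Theorem \ref{modules} gives the complete answer for all $\ca$-correspondences. If $X$ has a loop, in the sense of Definition \ref{loop}, there are counterexamples in every dimension $m\geq2$. If it has none, there are no bounded counterexamples at all.

%%%%%%%%%%%%%%%%
\section{The general theory without idempotents}\label{general}
%%%%%%%%%%%%%%%%

In this section $\B$ is a unital Banach algebra, and $A\subseteq\B$ is a closed subalgebra which contains the unit and is a $\ca$-algebra in an equivalent norm. All modules are unital. By a \textit{representation} of $\B$ we mean a bounded unital homomorphism $\rho:\B\to B(H)$ whose restriction to $A$ is a $*$-homomorphism. It makes $H$ a left $\B$-module, and for $a\in A$ we write $ah$ instead of $\rho(a)h$.

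Let $\Y$ be a Banach left $\B$-module. We call a linear map $T:\B\to\Y$ \textit{subordinate} if
\[
T(x)\in\overline{x\Y}\quad\text{for all }x\in\B,
\]
and \textit{normalized} if $T(1)=0$. If $T$ is subordinate, then $x\mapsto T(x)-xT(1)$ is subordinate and normalized.

We start with the case $\B=A$. The bounded case of the following lemma is known. The other case is a gliding hump argument of the kind familiar from automatic continuity theory.

\begin{lemma}\label{cstar}
Let $\Y$ be a Banach left $A$-module and let $T:A\to\Y$ be subordinate. Assume that
\begin{itemize}
\item[(a)] $\Y$ is a Hilbert space on which $A$ acts by a $*$-representation, or
\item[(b)] $T$ is bounded.
\end{itemize}
Then $T(a)=aT(1)$ for all $a\in A$.
\end{lemma}

\begin{proof}
By \cite{ABEV}, if a bounded bilinear map $\phi$ on $A\times A$ satisfies $\phi(a,b)=0$ whenever $ab=0$, then $\phi(ab,c)=\phi(a,bc)$ for all $a,b,c$. Case (b) follows on taking $\phi(a,b)=aT(b)$.

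In case (a) we may assume that $T(1)=0$, and we must show that $T(a)=0$ for selfadjoint $a$. Let $E$ be the spectral measure of $a$ on $\Y$ and put $\nu(F)=\|E(F)T(a)\|^2$. Suppose that a continuous function $f$ on $\bbR$ satisfies $f(s)=cs+d$ on a Borel set $F$. Then $E(F)$ annihilates the range of $f(a)-ca-d$, and so
\begin{equation}\label{affine}
E(F)T(f(a))=cE(F)T(a).
\end{equation}
Taking $f=0$, $c=1$ and $F$ a single point, we see that $\nu$ has no atoms.

Suppose that $\nu\neq0$. Then there are pairwise disjoint bounded open intervals $U_1,U_2,\dots$ with $\nu(U_m)>0$. Put $c_m=m\,\nu(U_m)^{-1/2}$. In $U_m$ choose finitely many disjoint closed intervals, each of length at most $2^{-m}/c_m$, whose union $F_m$ satisfies $\nu(F_m)\geq\nu(U_m)/4$. There is a continuous function $f_m$ which vanishes off $U_m$, has $\|f_m\|_\infty\leq2^{-m}$, and is affine with slope $c_m$ on each of these intervals. For $f=\sum_mf_m$, formula \eqref{affine} gives
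\[
\|T(f(a))\|\geq\|E(F_m)T(f(a))\|=c_m\nu(F_m)^{1/2}\geq m/2
\]
for every $m$. This is absurd, so $\nu=0$ and $T(a)=0$.
\end{proof}

The next lemma applies this to the conjugates of $A$ in $\B$. The ideal that appears in it replaces the ideal generated by commutators with idempotents in \cite{Bresar}.

\begin{lemma}\label{commutator}
Let $T:\B\to\Y$ be subordinate and normalized. Assume that $\Y$ is the Hilbert space of a representation of $\B$, or that $T$ is bounded. Then
\begin{itemize}
\item[(i)] $T(a)=0$ and $T(ax)=T(xa)=aT(x)$ for all $a\in A$ and $x\in\B$;
\item[(ii)] the two-sided ideal of $\B$ generated by the commutators $[a,y]$, with $a\in A$ and $y\in\B$, annihilates the range of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g,x\in\B$ with $g$ invertible. The map $a\mapsto g^{-1}T(gax)$ is subordinate on $A$, so Lemma \ref{cstar} gives
\[
T(gax)=gag^{-1}T(gx).
\]
With $g=1$ we get $T(ax)=aT(x)$ and $T(a)=0$. Now take $x=1$ and $g=1+sy$, where $s\neq0$ is small. After dividing by $s$ we obtain
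\[
T(ya)=(1+sy)a(1+sy)^{-1}T(y)=\big(a+s[y,a]+O(s^2)\big)T(y).
\]
Hence $T(ya)=aT(y)$, which completes (i), and $[a,y]T(y)=0$. Polarization yields
\[
[a,y]T(x)+[a,x]T(y)=0.
\]
Replace $y$ by $[a,y]$. Since $T([a,y])=0$ by (i), we get $[a,[a,y]]T(x)=0$ for all $a,x,y$.

For selfadjoint $a$, it follows that the bounded function
\[
\bbR\ni s\longmapsto e^{isa}ye^{-isa}T(x)
\]
has second derivative zero. It is therefore constant, and differentiating at $0$ gives $[a,y]T(x)=0$. This extends to all $a\in A$ by linearity. Finally $[a,y]y'=[a,yy']-y[a,y']$, and (ii) follows.
\end{proof}

\begin{definition}
Let $\rho:\B\to B(H)$ be a representation. A vector $w\in H$ is \textit{regular} for $\rho$ if
\[
\sca{T(x),w}=\sca{\rho(x)T(1),w}
\]
for every subordinate map $T:\B\to H$ and every $x\in\B$.
\end{definition}

Equivalently, $w$ is orthogonal to the range of every normalized subordinate map. Thus the regular vectors form a closed subspace. Here is our first source of them.

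\begin{theorem}\label{triangular}
Let $\rho$ be a representation of $\B$ on $H=H_0\oplus\dots\oplus H_n$ by block lower triangular operators, or by block upper triangular operators. Put $N=\rho(A)''$. Assume that $\rho(A)$ is block diagonal and that every diagonal entry $\rho(x)_{kk}$ belongs to $N|_{H_k}$. Let $z\in N$ be a central projection with $Nz$ commutative. If there are $\zeta\in\B$ and distinct nonzero scalars $\lambda_0,\dots,\lambda_n$ such that
\[
\rho(\zeta)_{kk}=\lambda_kz|_{H_k},\qquad 0\leq k\leq n,
\]
then every vector in $zH$ is regular for $\rho$.
\end{theorem}

\begin{proof}
Reversing the order of the summands if necessary, we may assume that $\rho$ is lower triangular. Then $H_{<k}=\bigoplus_{l<k}H_l$ is invariant under each $\rho(x)^*$. Let $T$ be subordinate and normalized. We show by induction on $k$ that $zH_k$ is orthogonal to the range of $T$. So assume this for $zH_{<k}$, and fix $w\in zH_k$ and $x\in\B$.

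Since $A$ acts commutatively on $\overline{Aw}$, we can identify this space with $L^2(\Omega,\mu)$ for a Radon measure $\mu$ on a compact space $\Omega$, in such a way that $w=1$ and $A$ acts as $C(\Omega)$. The operator $\rho(x)_{kk}$ then acts as a function in $L^\infty(\mu)$. By Lusin's theorem this function agrees with a continuous one on a set $F$ whose complement has arbitrarily small measure. Hence $w$ is a limit of vectors $w'=\chi_F\in zH_k$, each of which satisfies
\[
(\rho(x)_{kk})^*w'=a^*w'
\]
for some $a\in A$. It suffices to show that $\sca{T(x),w'}=0$ for such a vector.

Put $x_s=\zeta-\lambda_k+s(x-a)$. The $k$th diagonal entry of $\rho(x_s)^*$ annihilates $w'$, so $\rho(x_s)^*w'\in H_{<k}$. For $l<k$ the operator $\lambda_lz-\lambda_k$ is invertible. Hence $\rho(x_s)^*$ is invertible on $H_{<k}$ for all small $s$, and there is $u_s\in H_{<k}$ with
\[
\rho(x_s)^*(w'+u_s)=0.
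\]
For $b\in A$, Lemma \ref{commutator} shows that $bT(x_s)=T(x_sb)$ lies in $\overline{\rho(x_s)H}$. It is therefore orthogonal to $w'+u_s$. Letting $b$ tend weakly to $z$ and using the induction hypothesis, we get
\[
0=\sca{T(x_s),w'+zu_s}=\sca{T(x_s),w'}=\sca{T(\zeta),w'}+s\sca{T(x),w'}.
\]
This holds for all small $s$, so $\sca{T(x),w'}=0$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Tensor algebras, triangular representations and local multipliers}
%%%%%%%%%%%%%%%%

Let $X$ be a $\ca$-correspondence over a $\ca$-algebra $A$, that is, a right Hilbert $A$-module with a possibly degenerate left action of $A$ by adjointable operators. A \textit{Toeplitz representation} consists of a $*$-representation $\pi$ of $A$ and a linear map $t$ on $X$ with $t(a\xi)=\pi(a)t(\xi)$ and $t(\xi)^*t(\eta)=\pi(\sca{\xi,\eta})$. The universal one generates the $\ca$-algebra $\T_X$. The \textit{tensor algebra} $\T_X^+$ of Muhly and Solel \cite{MS} is the closure in $\T_X$ of the algebra of polynomials
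\[
\Pol_X=A+X+X^{\otimes2}+\cdots.
\]
The gauge action of a unimodular scalar $\gamma$ multiplies $X^{\otimes m}$ by $\gamma^m$. Our arguments work equally well for other norms on $\Pol_X$.

\begin{definition}
A \textit{graded completion} of $\Pol_X$ is its completion in a gauge invariant algebra norm which dominates the norm of $\T_X^+$ and is equivalent to it on each $X^{\otimes m}$, $m\geq0$.
\end{definition}

In a graded completion, every element $y$ has Fourier coefficients $y_m\in X^{\otimes m}$, and $\sum_my_m$ is Ces\`aro summable to $y$.

Of course $\T_X^+$ is an example. For another, let $\sigma=(\sigma_1,\dots,\sigma_d)$ be nondegenerate $*$-endomorphisms of $A$. The semicrossed product $A\times_\sigma\bbF_d^+$ is the completion of the algebra of finite sums $\sum_uV_ua_u$, indexed by words $u$, in the universal norm for isometries satisfying $aV_i=V_i\sigma_i(a)$; see \cite{DKMem,Pet}. This algebra of finite sums is $\Pol_X$ for $X=A^d$, with the left action given by $\sigma$. The universal norm is gauge invariant, and it dominates the norm of $\T_X^+$ because the Fock representation is one of those allowed. On $X^{\otimes m}$ it is at most $d^m\max_u\|a_u\|$. So $A\times_\sigma\bbF_d^+$ is a graded completion.

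From here until Theorem \ref{mainmult} we assume that $A$ is unital and that $1\xi=\xi$ for $\xi\in X$. Proposition \ref{examples} shows that this loses nothing. Represent $A$ faithfully and unitally on a Hilbert space $H_0$, and put
\[
H_k=X^{\otimes k}\otimes_AH_0,\qquad\H=\bigoplus_{k\geq0}H_k,\qquad\H_{\geq k}=\bigoplus_{l\geq k}H_l.
\]
In the \textit{Fock representation} on $\H$, the algebra $A$ acts on the left and $\xi\in X$ acts by $h\mapsto\xi\otimes h$. We identify $A$ and $X$ with their images. Then $\xi^*\eta=\sca{\xi,\eta}$, and $XH_k$ spans a dense subspace of $H_{k+1}$. Let $\W$ be the algebra generated by $A$ and $X$, closed in the weak operator topology (\wot). Every $y\in\W$ leaves the spaces $\H_{\geq k}$ invariant. Its $m$th Fourier coefficient $y_m$ is the part of its block matrix that maps each $H_k$ into $H_{k+m}$.

\begin{definition}
A subalgebra $\B\subseteq\W$ containing $A$ and $X$ is \textit{admissible} if it is a Banach algebra in a norm dominating the operator norm, and every $y\in\B$ satisfies the following.
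\begin{itemize}
\item[(A1)] $y_0\in A$, and $y_m^*y_m\in A$ for all $m$.
\item[(A2)] $y-y_0=y'c$, where $y'\in\B$ and $c\in A$ lies in the \wot-closed span of $X^*X$.
\end{itemize}
\end{definition}

In that case $A$ is closed in $\B$, and its two norms are equivalent by the open mapping theorem. Hence Section \ref{general} applies to $\B$, and also to the adjoint algebra $\B^*=\{x^*\mid x\in\B\}$. A representation $\rho$ of $\B$ gives a representation $\rho^*(x^*)=\rho(x)^*$ of $\B^*$.

\begin{proposition}\label{examples}
The following algebras are admissible.
\begin{itemize}
\item[(i)] The unitization $\A^1$ of a graded completion $\A$ of $\Pol_X$, where $X$ is any $\ca$-correspondence.
\item[(ii)] The Hardy algebra $H^\infty(X)$ of a $\wa$-correspondence $X$ with unital left action.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Adjoin a new unit to $A$, and let it act as the identity on both sides of $X$. The powers $X^{\otimes m}$, $m\geq1$, do not change. The Fock representation of $X$ over $A^1$ gives a contractive homomorphism $\A^1\to\W$ which preserves Fourier coefficients. It is injective on $A^1$ and on each $X^{\otimes m}$, so it is injective, and (A1) holds. The elements with $y_0=0$ form the closed span in $\A$ of the spaces $X^{\otimes m}$, $m\geq1$. An approximate unit of the ideal $\overline{\operatorname{span}}\sca{X,X}$ is a bounded right approximate identity for this space. So (A2) follows from the Cohen--Hewitt factorization theorem.

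(ii) Take the representation on $H_0$ to be normal. Then $H^\infty(X)$ acts on $\H$ as the ultraweak closure of the polynomials, and $y_m$ is the creation operator of a vector in the selfdual completion of $X^{\otimes m}$ \cite[Section 2]{MS2}. This gives (A1). For (A2), let $c$ be the unit of the ultraweakly closed ideal spanned by $\sca{X,X}$, and let $y'=y-y_0$.
\end{proof}

We next identify the part of a representation on which the diagonal can be perturbed. For the next two lemmas, $(\pi,t)$ is any Toeplitz representation on a Hilbert space with $\pi$ unital, and we suppress $\pi$ and $t$ from the notation. Let $M=\pi(A)''$ and let $Z$ be its center. A \textit{central map} is a bounded linear map $\theta:X\to Z$ such that
\[
\theta(a\xi b)=a\theta(\xi)b,\qquad a,b\in A,\ \xi\in X.
\]
Let $p\in Z$ be the supremum of the support projections of the elements $\theta(\xi)$, over all central maps $\theta$ and all $\xi\in X$. Since both $\theta(\xi)$ and $a\theta(\xi)$ are central, $[a,b]\theta(\xi)=0$ for $a,b\in A$. Hence $Mp$ is commutative, and every central map vanishes on
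\[
X_0=\operatorname{span}\{a\xi-\xi a,\ [a,b]\xi\mid a,b\in A,\ \xi\in X\}.
\]

\begin{lemma}\label{RN}
Let $h,h'$ be vectors such that $\sca{\xi h,h'}=0$ for all $\xi\in X_0$. Then
\[
\sca{\xi h,h'}=\sca{\xi ph,h'}=\sca{\xi h,ph'}\quad\text{for all }\xi\in X.
\]
\end{lemma}

\begin{proof}
The hypothesis gives
\begin{equation}\label{move}
\sca{a\xi bh,h'}=\sca{\xi bah,h'}
\end{equation}
for $a,b\in A$. By separate weak continuity this holds for $a,b\in M$. Let $e$ be the largest central projection for which $Me$ is commutative. Then $1-e$ lies in the weakly closed span of the elements $[a,b]d$, with $a,b,d\in A$. Hence $\sca{(1-e)\xi h,h'}=0$. In view of \eqref{move}, it remains to show that $\sca{\xi qh,h'}=0$, where $q=e-p$.

Define a normal positive functional on $Mq$ by $\mu(f)=\sca{fh,h}+\sca{fh',h'}$. For positive $f\in Mq$, formula \eqref{move} gives
\[
|\sca{\xi fh,h'}|=|\langle\xi f^{1/2}h,f^{1/2}h'\rangle|\leq\|\xi\|\,\mu(f).
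\]
By the Radon--Nikodym theorem there is a unique $\theta(\xi)\in Mq$, supported under the support of $\mu$, such that
\[
\sca{\xi fh,h'}=\mu(\theta(\xi)f),\qquad f\in Mq.
\]
Moreover $\|\theta(\xi)\|\leq\|\xi\|$. Uniqueness and \eqref{move} show that $\theta$ is a linear bimodule map. As $Mq\subseteq Z$, it is a central map. Its range is supported under $q\leq1-p$, so $\theta=0$. Now take $f=q$.
\end{proof}

\begin{lemma}\label{selection}
Given vectors $v,w$ and $\epsilon>0$, there are a central map $\theta$ and $\zeta\in X$ such that $z=\theta(\zeta)$ is a projection with $\|(p-z)v\|<\epsilon$ and $\|(p-z)w\|<\epsilon$.
\end{lemma}

\begin{proof}
Put $\mu(f)=\sca{fv,v}+\sca{fw,w}$ for $f\in Z$. By normality there are central maps $\theta_1,\dots,\theta_r$ and $\zeta_1,\dots,\zeta_r\in X$ such that the support projections $e_i$ of $\theta_i(\zeta_i)$ have a supremum $e$ with $\mu(p-e)<\epsilon^2$. Consider the central map
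\[
\theta_0=\sum_{i=1}^r\Big(e_i\prod_{j<i}(1-e_j)\Big)\theta_i.
\]
Regard the elements of $Z$ as functions on the finite measure space determined by $\mu$. At almost every point of $e$, at least one of the functions $\theta_0(\zeta_i)$ is nonzero, so the polynomial $s\mapsto\sum_is^i\theta_0(\zeta_i)$ has finitely many zeros. By Fubini's theorem there is $s\in[0,1]$ such that, for $\zeta=\sum_is^i\zeta_i$, the function $\theta_0(\zeta)$ is nonzero almost everywhere on $e$.

Let $z\leq p$ be the spectral projection of $|\theta_0(\zeta)|$ for $[\kappa,\infty)$. If $\kappa>0$ is small enough then $\mu(p-z)<\epsilon^2$. Let $f$ be the inverse of $z\theta_0(\zeta)$ in $Zz$, and take $\theta=f\theta_0$.
\end{proof}

We also need a standard estimate; compare \cite{Pas} and \cite[Section 3]{MS}.

\begin{lemma}\label{tilde}
Let $\pi$ be a unital $*$-representation of $A$ on $H$, and let $\theta:X\to\pi(A)''$ be a bounded bimodule map. Then $\xi\otimes h\mapsto\theta(\xi)h$ defines a left $A$-module map $\tilde\theta:X\otimes_AH\to H$ of norm at most $\|\theta\|$.
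\end{lemma}

\begin{proof}
Apply $\theta$ to the vector $\xi(\sca{\xi,\xi}+\epsilon)^{-1/2}$, which has norm at most $1$, and let $\epsilon\to0$. This gives $\theta(\xi)^*\theta(\xi)\leq\|\theta\|^2\pi(\sca{\xi,\xi})$, that is, $\|\theta(\xi)h\|\leq\|\theta\|\,\|\xi\otimes h\|$. If $h$ is cyclic, then the tensors $\xi\otimes h$ form a dense subspace and we are done. In general $H$ is an orthogonal sum of cyclic subspaces, each invariant under $\pi(A)''$.
\end{proof}

We return to the Fock representation. From now on $M$, $p$ and the central maps refer to it. The construction below is a form of the point evaluations of \cite{MS2}.

\begin{proposition}\label{construction}
Let $\theta$ be a central map and $n\geq1$. Let $P$ be the projection onto $H=H_0\oplus\dots\oplus H_n$. For each $\lambda\in\bbC^{n+1}$ with $\|\theta\|\max_k|\lambda_k|\leq1/4$, there is a bounded, \wot-continuous homomorphism $\rho_\lambda:\W\to B(H)$ such that
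\[
\rho_\lambda(a)=a|_H,\qquad\rho_\lambda(\xi)=\tfrac12P\xi|_H+\bigoplus_{k=0}^n\lambda_k\theta(\xi)|_{H_k}
\]
for $a\in A$ and $\xi\in X$. For each $y\in\W$:
\begin{itemize}
\item[(i)] $\rho_\lambda(y)$ is block lower triangular, and $\rho_\lambda(y)_{kk}\in M|_{H_k}$;
\item[(ii)] $\rho_\lambda(y)$ is a norm continuous function of $\lambda$;
\item[(iii)] $\sca{\rho_0(y)v,w}=2^{j-k}\sca{yv,w}$ for $v\in H_j$, $w\in H_k$ and $j,k\leq n$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\tau(\xi)$ for the proposed value of $\rho_\lambda(\xi)$. Then $\tau$ is a bimodule map. By Lemma \ref{tilde}, $\xi\otimes h\mapsto\tau(\xi)h$ defines a left $A$-module map $\tau_1:X\otimes_AH\to H$ of norm at most $3/4$. Put $\tau_0=I_H$ and $\tau_{m+1}=\tau_1(I_X\otimes\tau_m)$. Since $\|\tau_m\|\leq(3/4)^m$, the row operator
\[
\Gamma=[\tau_0,\tau_1,\tau_2,\dots]:\K=\bigoplus_{m\geq0}X^{\otimes m}\otimes_AH\longrightarrow H
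\]
is bounded and depends continuously on $\lambda$. The inclusion $\iota:H\to\K$ of the first summand satisfies $\Gamma\iota=I_H$.

Since $X^{\otimes m}\otimes_AH_k=H_{m+k}$, we have $\K=\H_{\geq0}\oplus\dots\oplus\H_{\geq n}$. For $y\in\W$ let $\hat y\in B(\K)$ be the direct sum of the restrictions of $y$ to these $n+1$ subspaces. By construction $\Gamma\hat a=a\Gamma$ and $\Gamma\hat\xi=\tau(\xi)\Gamma$. Hence $\ker\Gamma$ is invariant under $\hat y$ for every $y\in\W$. It follows that $\rho_\lambda(y)=\Gamma\hat y\iota$ satisfies $\rho_\lambda(y)\Gamma=\Gamma\hat y$. So $\rho_\lambda$ is a bounded, \wot-continuous homomorphism with the stated values, and (ii) holds.

The operators described in (i) form a \wot-closed algebra containing $\rho_\lambda(A)$ and $\rho_\lambda(X)$, which proves (i). For (iii), let $D=\bigoplus_{k\leq n}2^{-k}I_{H_k}$. The \wot-continuous homomorphisms $\rho_0$ and $y\mapsto D(Py|_H)D^{-1}$ agree on $A$ and $X$, so they are equal.
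\end{proof}

The following theorem does for general correspondences what the separation of points by nest representations does in \cite{DK,Kat}.

\begin{theorem}\label{separation}
Let $\B$ be admissible and let $0\neq y\in\B$. Then there are a \wot-continuous representation $\rho$ of $\B$, a vector $v$ regular for $\rho^*$ and a vector $w$ regular for $\rho$, such that $\sca{\rho(y)v,w}\neq0$.
\end{theorem}

\begin{proof}
Let $J=\{a\in A\mid aX=0\}$. An element of $A$ which annihilates $H_1$ lies in $J$, and an element of $J$ which annihilates $JH_0$ is zero. So $A$ acts faithfully on $\overline{JH_0}\oplus H_1$.

Choose $m$ with $y_m\neq0$. Since $y_m^*y_m\in A$, there is a vector $v_0$, lying either in $\overline{JH_0}$ or in $H_1$, with $w_0=y_mv_0\neq0$. Let $j\in\{0,1\}$ be such that $v_0\in H_j$, and put $k=j+m$ and $n=k+1$. Then $w_0\in H_k$ and $\sca{yv_0,w_0}\neq0$. By Lemma \ref{selection} there are a central map $\theta$ and $\zeta\in X$ such that $z=\theta(\zeta)$ is a projection and the vectors
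\[
v=zv_0+(1-p)v_0\in H_j,\qquad w=zw_0+(1-p)w_0\in H_k
\]
still satisfy $\sca{yv,w}\neq0$. By Proposition \ref{construction}(ii) and (iii), we can choose small, distinct, nonzero $\lambda_0,\dots,\lambda_n$ so that $\rho=\rho_\lambda|_\B$ satisfies $\sca{\rho(y)v,w}\neq0$.

Theorem \ref{triangular} applies to $\rho$ with the element $\zeta$, and to $\rho^*$ with the element $\zeta^*$. Hence $zw_0$ is regular for $\rho$ and $zv_0$ is regular for $\rho^*$. To deal with the remaining components, note two facts about a vector $\xi\in X_0$. It lies in the ideal of Lemma \ref{commutator}(ii), and $\rho(\xi)=\frac12P\xi|_H$ because $\theta(\xi)=0$.

\medskip
\noindent\textbf{Claim 1:} \textit{$(1-p)w_0$ is regular for $\rho$.}

Let $T:\B\to H$ be subordinate and normalized, let $x\in\B$, and let $h$ be the component of $T(x)$ in $H_k$. For $\xi\in X_0$ we have $\rho(\xi)T(x)=0$ by Lemma \ref{commutator}(ii). As $k<n$, this gives $\xi h=0$. Lemma \ref{RN}, applied with every $h'\in\H$, now shows that $\xi(1-p)h=0$ for all $\xi\in X$. Hence the \wot-closed span of $X^*X$, which is selfadjoint, annihilates $(1-p)h$.

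Write $x=x_0+x'c$ as in (A2). By Lemma \ref{commutator}(i), $T(x)=cT(x')$. The operator $c$ commutes with $p$ and is block diagonal, so $(1-p)h$ lies in the range of $c$. We have just seen that it lies in the kernel of $c^*$. Thus $(1-p)h=0$, and $T(x)$ is orthogonal to $(1-p)w_0$.

\medskip
\noindent\textbf{Claim 2:} \textit{$(1-p)v_0$ is regular for $\rho^*$.}

Let $T:\B^*\to H$ be normalized and subordinate for $\rho^*$, and let $x\in\B$. Suppose first that $v_0\in H_1$, and let $h'$ be the component of $T(x^*)$ in $H_1$. For $\xi\in X_0$, Lemma \ref{commutator}(ii) applied to $\B^*$ gives $\rho(\xi)^*T(x^*)=0$. Hence $\sca{\xi h,h'}=0$ for all $h\in H_0$. By Lemma \ref{RN}, $(1-p)h'$ is orthogonal to $XH_0$, and so it is zero.

Now suppose that $v_0\in\overline{JH_0}$. This subspace reduces $A$, so it also contains $(1-p)v_0$. Every $c\in J$ annihilates $\H_{\geq1}$, so $cx=cx_0\in A$. By Lemma \ref{commutator}(i),
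\[
c^*T(x^*)=T(x^*c^*)=T((cx_0)^*)=0.
\]
Thus $T(x^*)$ is orthogonal to $\overline{JH_0}$. This proves Claim 2.

\medskip
Since sums of regular vectors are regular, the theorem follows.
\end{proof}

\begin{theorem}\label{mainmult}
Let $\B$ be admissible and let $S:\B\to\B$ be linear.
\begin{itemize}
\item[(i)] If $S(x)$ is in the \wot-closure of $\B x$ for all $x$, then $S(x)=S(1)x$.
\item[(ii)] If $S(x)$ is in the \wot-closure of $x\B$ for all $x$, then $S(x)=xS(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rho$ be a \wot-continuous representation, and let $v$ and $w$ be regular for $\rho^*$ and $\rho$ respectively. In case (i), the vector $\rho(S(x))^*w$ is orthogonal to $\ker\rho(x)$. So the linear map $x^*\mapsto\rho(S(x))^*w$ is subordinate for $\rho^*$, and the regularity of $v$ gives
\[
\sca{\rho\big(S(x)-S(1)x\big)v,w}=0.
\]
In case (ii), the map $x\mapsto\rho(S(x))v$ is subordinate for $\rho$, and the regularity of $w$ gives $\sca{\rho(S(x)-xS(1))v,w}=0$. In both cases Theorem \ref{separation} finishes the proof.
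\end{proof}

\begin{corollary}\label{cormult}
Let $\A$ be the tensor algebra of any $\ca$-correspondence, or more generally a graded completion, or a Hardy algebra as in Proposition \ref{examples}. Then every approximately local left \textup{(}right\textup{)} multiplier on $\A$ is a left \textup{(}right\textup{)} multiplier. In particular $LM(\A)$ is reflexive.
\end{corollary}

\begin{proof}
Let $\B\supseteq\A$ be the admissible algebra of Proposition \ref{examples}, and let $S$ be an approximately local left multiplier. Fix $x\in\A$. For $y\in\B$, the element $S(xy)$ is a limit of elements $L(xy)=L(x)y\in\B y$, where the maps $L$ are left multipliers. So Theorem \ref{mainmult}(i) applies to $y\mapsto S(xy)$ and gives $S(xy)=S(x)y$. Right multipliers are treated in the same way, using part (ii).
\end{proof}

This solves \cite[Problem 1]{Kat}.

%%%%%%%%%%%%%%%%
\section{Local derivations}
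%%%%%%%%%%%%%%%%

Samei \cite{Samei} reduced the study of approximately local derivations to that of one-sided multipliers into arbitrary modules, and Hadwin and Li \cite{HadL} used this approach for CSL algebras. As pointed out in \cite{Kat}, the multiplier statement needed for this reduction can fail for tensor algebras. However, the reduction can be carried out at a single pair of regular vectors, and by Theorem \ref{separation} that is enough.

\begin{theorem}\label{mainder}
Let $\B$ be admissible and let $\delta:\B\to\B$ be linear. Assume that $\delta(xy)$ is in the \wot-closure of $x\B+\B y$ for all $x,y\in\B$. Then
\[
\delta(xy)=\delta(x)y+x\delta(y)-x\delta(1)y,\qquad x,y\in\B.
\]
\end{theorem}

\begin{proof}
Let $\rho:\B\to B(H)$ be a \wot-continuous representation, and let $v$ and $w$ be regular for $\rho^*$ and $\rho$ respectively.

First fix $y\in\B$ and $h\in\ker\rho(y)$. The hypothesis shows that $\rho(\delta(xy))h$ lies in $\overline{\rho(x)H}$ for every $x$. Thus $x\mapsto\rho(\delta(xy))h$ is subordinate, and the regularity of $w$ gives
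\begin{equation}\label{first}
\sca{\rho\big(\delta(xy)-x\delta(y)\big)h,w}=0.
\end{equation}

Now fix $x$, and define a linear map on $\B^*$ by
\[
T(y^*)=\rho\big(\delta(xy)-x\delta(y)\big)^*w.
\]
By \eqref{first}, $T(y^*)$ is orthogonal to $\ker\rho(y)$. So $T$ is subordinate for $\rho^*$, and $\sca{T(y^*)-\rho(y)^*T(1),v}=0$. This says that
\[
\sca{\rho\big(\delta(xy)-x\delta(y)-\delta(x)y+x\delta(1)y\big)v,w}=0.
\]
The conclusion follows from Theorem \ref{separation}.
\end{proof}

\begin{corollary}\label{corder}
Let $\A$ be the tensor algebra of any $\ca$-correspondence, or more generally a graded completion, or a Hardy algebra as in Proposition \ref{examples}. Then every approximately local derivation on $\A$ is a derivation. In particular $\Z^1(\A)$ is reflexive.
\end{corollary}

\begin{proof}
Let $\delta$ be an approximately local derivation, and let $\B$ be as in Proposition \ref{examples}. If $\B=\A^1$, extend $\delta$ and all derivations of $\A$ to $\B$ by sending $1$ to $0$. In every case $\delta(1)=0$. For $x,y\in\B$, the element $\delta(xy)$ is a limit of elements $xD(y)+D(x)y\in x\B+\B y$, where the maps $D$ are derivations. Now apply Theorem \ref{mainder}.
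\end{proof}

In particular we have the following. Its second item solves \cite[Problem 2]{Kat}, where eventually periodic points were the obstacle.

\begin{corollary}
Approximately local derivations are derivations, and approximately local one-sided multipliers are multipliers, on each of the following algebras:
\begin{itemize}
\item[(i)] the tensor algebra of any topological graph;
\item[(ii)] $C_0(\Omega)\times_\sigma\bbZ^+$, for any proper continuous self map $\sigma$ of a locally compact Hausdorff space $\Omega$;
\item[(iii)] $A\times_\sigma\bbF_d^+$, for any nondegenerate $*$-endomorphisms $\sigma_1,\dots,\sigma_d$ of a $\ca$-algebra $A$;
\item[(iv)] the free semigroupoid algebra of any directed graph.
\end{itemize}
\end{corollary}

We now turn to maps with values in an arbitrary Banach module. Here $X$ is again any $\ca$-correspondence over any $\ca$-algebra $A$.

\begin{definition}\label{loop}
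A \textit{loop} of $X$ is a nonzero bounded linear functional $\ell$ on $X$ for which there is a character $\omega$ of $A$ with
\[
\ell(a\xi b)=\omega(a)\ell(\xi)\omega(b),\qquad a,b\in A,\ \xi\in X.
\]
\end{definition}

A loop gives a point derivation of $\T_X^+$, and point derivations are a known obstruction to zero product characterizations of multipliers \cite{ABEV2}. The next theorem shows that in our setting loops are the only obstruction.

\begin{theorem}\label{modules}
Let $\A$ be $\T_X^+$ or any other graded completion of $\Pol_X$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ has no loops.
\item[(ii)] Every bounded approximately local left \textup{(}right\textup{)} multiplier from $\A$ into a Banach right \textup{(}left\textup{)} $\A$-module is a left \textup{(}right\textup{)} multiplier.
\item[(iii)] Every bounded approximately local derivation from $\A$ into a Banach $\A$-bimodule is a derivation.
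\end{itemize}
If $X$ has a loop, then for every $m\geq2$ there is an $m$-dimensional bimodule for which \textup{(ii)} and \textup{(iii)} fail, even for local maps.
\end{theorem}

\begin{proof}
Assume (i). We regard $X$ as a correspondence over $A^1$, and every $\A$-module as a unital module over $\B=\A^1$.

We first show that $X_0$ is dense in $X$. If not, some nonzero bounded functional on $X$ vanishes on $X_0$. Extend it to the $\ca$-algebra $\T_X$. In the universal representation it takes the form $\xi\mapsto\sca{\xi h,h'}$. By Lemma \ref{RN}, the projection $p$ of this representation is nonzero, so there is a nonzero central map $\theta$. Choose a character $\chi$ of the commutative algebra $Mp$ with $\ell=\chi\circ\theta\neq0$, and put $\omega(a)=\chi(ap)$. Then $\ell(a\xi b)=\omega(a)\ell(\xi)\omega(b)$. Since $XA$ is dense in $X$, the restriction of $\omega$ to $A$ is nonzero. So $\ell$ is a loop, a contradiction.

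Let $T:\B\to\Y$ be a bounded subordinate map into a Banach left module. By Lemma \ref{commutator}, the map $x\mapsto T(x)-xT(1)$ vanishes on $A^1$ and on $X_0$, hence also on $X$. Applying this to the subordinate maps $x\mapsto T(xy)$, we find that $T(xy)=xT(y)$ for all $x\in A^1\cup X$ and $y\in\B$. The elements $x$ with this property form a closed subalgebra. Therefore
\begin{equation}\label{all}
T(x)=xT(1),\qquad x\in\B.
\end{equation}
The mirror image of \eqref{all} holds for right modules, by Lemma \ref{commutator} for the opposite algebra. Statement (ii) now follows as in Corollary \ref{cormult}.

For (iii) we follow \cite{Samei}. Let $\delta:\A\to\Y$ be a bounded approximately local derivation, and set $\delta(1)=0$. Then $\delta(xy)\in\overline{x\Y+\Y y}$ for all $x,y\in\B$. For fixed $y$, the map $x\mapsto\delta(xy)+\overline{\Y y}$ into the left module $\Y/\overline{\Y y}$ is bounded and subordinate. By \eqref{all}, $\delta(xy)-x\delta(y)\in\overline{\Y y}$. For fixed $x$, the mirror image of \eqref{all} thus applies to $y\mapsto\delta(xy)-x\delta(y)$. It gives $\delta(xy)-x\delta(y)=\delta(x)y$.

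Conversely, let $\ell$ be a loop with character $\omega$. Iterating Lemma \ref{tilde}, we obtain bounded functionals $\ell_k$ on $X^{\otimes k}$ with $\ell_0=\omega$ and $\ell_k(\xi_1\otimes\dots\otimes\xi_k)=\ell(\xi_1)\cdots\ell(\xi_k)$. The formula
\[
\Phi(x)=\sum_{k\geq0}\ell_k(x_k)s^k
\]
defines a homomorphism of $\A$ into the algebra of formal power series in $s$. Each coefficient of $\Phi(x)$ is a bounded functional of $x$. Choose $a\in A$ and $\zeta\in X$ with $\Phi(a)=1$ and $\Phi(\zeta)=s$.

Fix $m\geq2$ and make $\Y=\bbC[s]/(s^m)$ an $\A$-bimodule through $\Phi$. For each $g\in\Y$, the map $x\mapsto g\Phi(x)$ is a bounded two-sided multiplier and the map $x\mapsto g\,\frac{d}{ds}\Phi(x)$ is a bounded derivation. Define
\[
S(x)=\ell_{m-1}(x_{m-1})s^{m-1},\qquad\delta(x)=\ell_m(x_m)s^{m-1}.
\]
If $\Phi(x)$ is zero in $\Y$ then $S(x)=0$, and if $\frac{d}{ds}\Phi(x)$ is zero in $\Y$ then $\delta(x)=0$. Since every nonzero element of $\Y$ divides $s^{m-1}$, it follows that $S$ is a local left and right multiplier and that $\delta$ is a local derivation. But $S(a)=0$, while $S(a\zeta^{m-1})=S(\zeta^{m-1}a)=s^{m-1}$. Similarly $\delta(\zeta)=0$, while $\delta(\zeta^m)=s^{m-1}$. So $S$ is not a multiplier on either side, and $\delta$ is not a derivation.
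\end{proof}

\begin{corollary}
For the tensor algebra of a topological graph $\G$, statements \textup{(ii)} and \textup{(iii)} of Theorem \ref{modules} hold if and only if no edge has the same source and range. For $C_0(\Omega)\times_\sigma\bbZ^+$ they hold if and only if $\sigma$ has no fixed points.
\end{corollary}

\begin{proof}
Let $\omega$ be evaluation at a vertex. Then $X_\G\otimes_\omega\bbC$ is the $\ell^2$-space of the edges whose source is that vertex. By Lemma \ref{tilde}, a loop with character $\omega$ is given by a nonzero vector in this space. The condition $\ell(a\xi)=\omega(a)\ell(\xi)$ says that the vector is supported on edges whose range is the same vertex. Conversely, evaluation at such an edge is a loop. The semicrossed product corresponds to the graph with one edge from each $\alpha\in\Omega$ to $\sigma(\alpha)$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Concluding remarks and open problems}
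%%%%%%%%%%%%%%%%

Corollary \ref{corder} cannot be reduced to the bounded case by an automatic continuity theorem. Consider the graph with two vertices and countably many edges from the first to the second. Its tensor algebra is $\bbC^2\oplus\ell^2$ as a vector space. Any linear map of $\ell^2$, extended by zero on $\bbC^2$, is a derivation, and at each point it agrees with a bounded derivation.

On the other hand, boundedness cannot be omitted from Theorem \ref{modules}.

\begin{example}
Let $\A$ be the tensor algebra of the graph with two vertices $\alpha$ and $\beta$, a countably infinite set of edges in each direction between them, and no other edges. This correspondence has no loops. The paths of length at most $2$ that start at $\alpha$ span a left $\A$-module
\[
V=\bbC\oplus\ell^2\oplus(\ell^2\otimes\ell^2),
\]
which is a quotient of the Fock space. Its dual $V'$ is a right module. Let $\psi$ be a nonzero, necessarily unbounded, linear functional on the Hilbert space $\ell^2\otimes\ell^2$ which vanishes on all elementary tensors. For $x\in\A$ write $x(1,0,0)=(c_0(x),c_1(x),c_2(x))$, and define $S:\A\to V'$ by
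\[
S(x)(h_0,h_1,h_2)=\psi(c_2(x))h_0.
\]

Suppose that $x(h_0,h_1,h_2)=0$ and $h_0\neq0$. The first coordinate gives $c_0(x)=0$. The last then gives $h_0c_2(x)+\eta\otimes h_1=0$, where $\eta$ lists the coefficients of $x$ on the edges from $\beta$ to $\alpha$. So $\psi(c_2(x))=0$. Thus $S(x)$ vanishes on the kernel of $x$ in $V$, which means that $S(x)\in\overline{V'x}$.

Hence $S$ is an approximately local left multiplier. It is not a left multiplier, since $S(1)=0$ and $S\neq0$. If $V'$ is given the zero left action, then derivations are the same as left multipliers. So $S$ is also an approximately local derivation which is not a derivation.
\end{example}

Our proofs are qualitative, and they use the grading by $\bbZ^+$ throughout. We do not know the answers to the following two questions.

\begin{problem}
Is $LM(\T_X^+)$ always hyperreflexive? That is, is the distance from a bounded operator $S$ to $LM(\T_X^+)$ at most a constant multiple of $\sup_{\|x\|\leq1}\operatorname{dist}\big(S(x),LM(\T_X^+)x\big)$?
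\end{problem}

\begin{problem}
Do Corollaries \ref{cormult} and \ref{corder} hold for the tensor algebras of product systems over $(\bbZ^+)^d$?
\end{problem}

\end{document}
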